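\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CL}{\mathcal L}
\newcommand{\WM}{\widetilde{\mathcal M}}
\newcommand{\PD}{P_{ind(D)}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title{Small sets in dense pairs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

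\begin{document}

\begin{abstract}
Eleftheriou proved that if an o-minimal structure $\CM$ and a set $P\sub M$ satisfy three tameness conditions, then the structure that $\CM$ induces on $P$ eliminates imaginaries. We give a one-page proof. It uses no induction, and no analysis of definable maps or definable closure in the induced structure. We deduce the embedding theorem for small sets, and shorten the verification of the tameness conditions in the three standard examples. We also show that the conventions on saturation and constants, under which the theorem was originally proved, are necessary.
\end{abstract}

\maketitle

\section{Introduction}

A structure eliminates imaginaries when the classes of its definable equivalence relations can be named by tuples of its own elements. The notion has a pointwise and a uniform version.

\begin{defn}\label{ei}
A structure $\CN$ \emph{eliminates imaginaries} if for each class $X$ of a $\es$-definable equivalence relation $E$ on $N^n$, there is a formula $\psi(x,y)$ without parameters such that $X=\psi(N^n,p)$ for exactly one tuple $p$. It does so \emph{uniformly} if the classes of each such $E$ are the non-empty fibers of a $\es$-definable map $N^n\to N^l$.
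\end{defn}

Throughout, $\CM=\la M,<,+,0,1,\dots\ra$ is an o-minimal expansion of an ordered group, with $1>0$, language $\CL$ and definable closure $\dcl$. We also fix $P\sub M$ and put $\WM=\la\CM,P\ra$. A set is \emph{$\CL_A$-definable} if it is definable in $\CM$ over $A$, and \emph{$\CL$-definable} if this holds for some $A$. When no structure is mentioned, `definable' refers to $\WM$.

\begin{defn}
The \emph{trace} of $Y\sub M^n$ is $Y\cap P^n$. For $D\sub M$, the \emph{induced structure} $\PD$ has universe $P$, and its basic relations are the traces of the $\CL_D$-definable sets.
\end{defn}

The tameness conditions of Eleftheriou \cite{el} are as follows.

\begin{itemize}
\item[(OP)] If $A\sm P$ is $\dcl$-independent over $P$, then each $A$-definable subset of $M^n$ has $\CL_A$-definable topological closure.\smallskip
\item[(dcl)$_D$] For all $B,C\sub P$ we have $\dcl(BD)\cap\dcl(CD)=\dcl(AD)$, where $A=\dcl(BD)\cap\dcl(CD)\cap P$.\smallskip
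\item[(ind)$_D$] If $X\sub P^n$ is $A$-definable in $\PD$, then $X=Y\cap P^n$ for some $\CL_{AD}$-definable $Y$.
\end{itemize}
We write (tr)$_D$ for the weakening of (ind)$_D$ that only asks $Y$ to be $\CL$-definable. Our aim is a simple proof of the main theorem of \cite{el}.

\begin{thmA}
Let $D$ be $\dcl$-independent over $P$, with $\PD$ $\omega$-saturated. Assume \textup{(OP)}, \textup{(dcl)}$_D$, and \textup{(ind)}$_D$ or just \textup{(tr)}$_D$. Then $\PD$ eliminates imaginaries, and does so uniformly if it has two $\es$-definable elements.
\end{thmA}

Saturation and the two constants are not displayed in \cite[Theorem A]{el}, whose conclusion is the uniform one. They are, however, the standing assumptions of \cite[Section 2.1]{el}, and enter the proof there through \cite[Fact 2.2]{el}. We display them because the uniform conclusion is false without either one (Examples \ref{ex-const} and \ref{ex-sat}). It is equally enough that $\WM$ be $\omega$-saturated, whatever the size of $D$ (Remark \ref{rmk-sat}).

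The theorem was motivated by a question from \cite{egh} about the following sets.

\begin{defn}[\cite{vdd-dense}]
We call $X\sub M^n$ \emph{$P$-bound over $A$} if it is covered by the image of some $P^m$ under an $\CL_A$-definable map $M^m\to M^n$.
\end{defn}

\begin{thmB}
Under the assumptions of Theorem A, let $B\sub P$ be such that $\dcl(BD)$ contains two elements of $P$. If $X\sub M^n$ is $BD$-definable and $P$-bound over $BD$, then it admits a $BD$-definable injection into some $P^l$.
\end{thmB}

The case $B=\es$ is \cite[Theorem B]{el}. The case $B=P$, with $D$ a basis over $P$ of a given parameter set, is \cite[Corollary 1.4]{el}. We also obtain the third theorem of \cite{el}, in which no saturation is assumed.

\begin{thmC}
Let $D$ be $\dcl$-independent over $P$. Then \textup{(dcl)}$_D$ holds, and $\PD$ eliminates imaginaries, in each of the following cases:
\begin{itemize}
\item[(a)] $\CM$ is a real closed field and $P$ is a proper dense real closed subfield;
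\item[(b)] $P$ is dense in $M$ and $\dcl$-independent;
\item[(c)] $\CM$ is a real closed field and $P$ is a dense divisible subgroup of $M^{>0}$ with the Mann property.
\end{itemize}
In \textup{(a)} and \textup{(c)} the elimination is uniform.
\end{thmC}

Case (c) is understood as in \cite[Section 2]{egh}, which is the source of (OP) both in \cite{el} and here. That is, $\WM$ is elementarily equivalent to the real field with a predicate for such a group $\Gamma\sub\R^{>0}$, and $\CL$ has constants for the elements of $\Gamma$. Example \ref{ex-mann} shows why constants are needed.

The proof of Theorem A in \cite{el} has three parts. Definable maps of $\PD$ are extended to $\CM$, to show that definable closure in $\PD$ is a pregeometry. An induction on dimension then writes a given definable set as the trace of a set that is $\CL$-definable over two parameter sets at once. Finally, a criterion extracted from Pillay \cite{pi} is applied. The sequel \cite{el-mann} follows the same plan under a weaker form of (ind)$_D$. Baro and Martin-Pizarro \cite[Section 4]{bm} give a short proof for certain dense pairs of topological rings. That setting does not cover Theorem A, where $\CM$ need not be a ring and $P$ need not be a substructure.

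Our simplification is that an equivalence class does not have to be reconstructed, since \emph{any non-empty part of it determines it}. One explicit formula gives a suitable part (Lemma \ref{key}), and a rank count in $\CM$ finishes the proof. The same argument proves the main theorem of \cite{el-mann} (Remark \ref{rmk-mann}).

The ingredients have precedents. The set $U$ of Lemma \ref{key} is the first layer of the induction in \cite[Lemma 3.1]{el}; what we add is that the other layers can be discarded. Naming a class by a part of it is how definable choice eliminates imaginaries in \cite[Chapter 6]{vdd-book}. Closures are used to code imaginaries by Eleftheriou, Hasson and Keren \cite[Section 4]{ehk}, and in an argument of Tressl for differential fields (see \cite[Section 5]{fk}). The use of a shortest defining tuple comes from \cite[Section 3]{pi} and \cite[Fact 2.2]{el}. For Theorem C(c) we follow the idea of \cite[Section 4.3]{el}. Combined with the classical minimal-relation trick of field theory, it also settles (a), which is the longest case in \cite{el}.

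\medskip
\noindent\emph{Structure of the paper.} Section \ref{prelim} lists the standard facts we use. Theorems A and B are proved in Section \ref{sec-main}, and Theorem C in Section \ref{sec-examples}. Section \ref{sec-opt} contains the counterexamples mentioned above; no earlier proof depends on it.

\section{Preliminaries}\label{prelim}

Juxtaposition of parameter sets and tuples denotes union. We write $\overline X$ for the closure of $X$ in $M^n$, and set $\dim\es=-\infty$. The proof of Theorem A uses only the following about $\CM$.

\begin{fact}\label{omin}
\begin{enumerate}
\item The operator $\dcl$ is a pregeometry \textup{(\cite[Theorem 4.1]{ps})}.
\item If $Y\ne\es$ is $\CL$-definable, then $\dim(\overline Y\sm Y)<\dim Y=\dim\overline Y$ \textup{(\cite[Chapter 4, (1.8)]{vdd-book})}.
\item A set that is $\CL_S$-definable and $\CL_T$-definable is $\CL$-definable over $\dcl(S)\cap\dcl(T)$ \textup{(\cite[Proposition 2.3]{pi})}.
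\end{enumerate}
\end{fact}

Item (3) is also immediate from elimination of imaginaries in $\CM$ (\cite[Chapter 6]{vdd-book}), because the tuple naming the set lies in both $\dcl(S)$ and $\dcl(T)$.

\subsection{Elimination of imaginaries}
We recall the usual passage to the uniform version.

\begin{fact}\label{uniform}
Suppose $\CN$ is $\omega$-saturated and eliminates imaginaries, and let $c\ne c'$ be in $N$. Then the classes of any $\es$-definable equivalence relation on $N^n$ are the non-empty fibers of a $\{c,c'\}$-definable map $N^n\to N^l$.
\end{fact}

\begin{proof}
Given $\psi$, let $Z_\psi$ be the set of $x\in N^n$ whose class is $\psi(N^n,p)$ for exactly one $p$, and call this tuple $f_\psi(x)$. The sets $Z_\psi$ are $\es$-definable unions of classes, and they cover $N^n$. By saturation, finitely many $Z_{\psi_1},\dots,Z_{\psi_k}$ do. For $x\in N^n$, take the least $i$ with $x\in Z_{\psi_i}$. Send $x$ to $f_{\psi_i}(x)$, padded with $c$ to a fixed length and followed by the $k$-tuple with $c'$ in place $i$ and $c$ elsewhere.
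\end{proof}

\subsection{The induced structure}
Assume (OP), let $D$ be $\dcl$-independent over $P$, and let $B\sub P$. A set that is $B$-definable in $\PD$ is $BD$-definable in $\WM$, by relativizing quantifiers to $P$. Since $BD\sm P=D$, we get
\begin{equation}\label{dagger}
Z\text{ is $B$-definable in }\PD\quad\Longrightarrow\quad\overline Z\text{ is $\CL_{BD}$-definable.}
\end{equation}

\section{Proofs of Theorems A and B}\label{sec-main}

We work under the assumptions of Theorem A. Fix an equivalence relation $E$ on $P^n$ that is $\es$-definable in $\PD$, and a class $X$ of $E$. Put
$$G=\overline{(\overline X\cap P^n)\sm X},\qquad U=\overline X\sm G.$$

\begin{lemma}\label{key}
For every $B\sub P$,
$$X\text{ is $B$-definable in }\PD\quad\Longleftrightarrow\quad U\text{ is $\CL_{BD}$-definable.}$$
\end{lemma}

\begin{proof}
$(\Rightarrow)$. By (\ref{dagger}), $\overline X$ is $\CL_{BD}$-definable. So $(\overline X\cap P^n)\sm X$ is $B$-definable in $\PD$, and by (\ref{dagger}) again, $G$ is $\CL_{BD}$-definable. Hence so is $U$. The case $B=P$ shows that $\overline X$ and $G$ are always $\CL$-definable.

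$(\Leftarrow)$. It is enough to prove
\begin{equation}\label{part}
\es\ne U\cap P^n\sub X,
\end{equation}
because then $X$ is defined in $\PD$ by the formula $\exists y\,(y\in U\cap P^n\wedge E(x,y))$. The inclusion holds by the definition of $G$. By (tr)$_D$, we have $X=Y\cap P^n$ with $Y$ $\CL$-definable. Replacing $Y$ by $Y\cap\overline X$, we may assume $\overline Y=\overline X$. Then $(\overline X\cap P^n)\sm X\sub\overline Y\sm Y$, so Fact \ref{omin}(2) gives $\dim G<\dim\overline X$. As $G$ is closed, it cannot contain $X$, and any point of $X\sm G$ lies in $U\cap P^n$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Write $X=\varphi(P^n,q)$, where $\varphi$ is a formula of $\PD$, $q\in P^l$, and $l$ is as small as possible. We show that the set
$$Q=\{r\in P^l:\varphi(P^n,r)=X\},$$
which is $q$-definable in $\PD$, is finite.

Let $r\in Q$. By Lemma \ref{key}, $U$ is both $\CL_{qD}$-definable and $\CL_{rD}$-definable. By (dcl)$_D$, there is a tuple $a\sub P$, which we may take $\dcl$-independent over $D$, with
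$$\dcl(qD)\cap\dcl(rD)=\dcl(aD).$$
By Fact \ref{omin}(3), $U$ is $\CL_{aD}$-definable. So $X$ is $a$-definable in $\PD$, by Lemma \ref{key}, and therefore $a$ has length at least $l$. But $a$ lies in $\dcl(rD)$, which has rank at most $l$ over $D$. Thus $a$ is a basis of $\dcl(rD)$ over $D$, and
$$r\sub\dcl(aD)\sub\dcl(qD).$$

We have shown that every element of $Q$ equals $g(q)$ for some $\CL_D$-definable map $g$. Each condition $y=g(q)$ is a formula of $\PD$ over $q$, so by $\omega$-saturation finitely many of them cover $Q$. Hence $Q$ is finite.

Let $\psi(x,y)$ say that $\varphi(x,y)$ holds and that $y$ is lexicographically least among the $y'$ with $\varphi(P^n,y')=\varphi(P^n,y)$. Then $\psi(P^n,p)=X$ exactly when $p$ is the least element of $Q$. So $\PD$ eliminates imaginaries. The uniform statement follows from Fact \ref{uniform}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Turning the parameters from $B$ into variables, we find an $\CL_D$-definable map $h:M^m\to M^n$ with $X\sub h(P^m)$. The equivalence relation $h(x)=h(y)$ on $P^m$ is $\es$-definable in $\PD$. By Theorem A and Fact \ref{uniform}, with $c,c'\in\dcl(BD)\cap P$, its classes are the non-empty fibers of a $BD$-definable map $f:P^m\to P^l$. So $h(x)\mapsto f(x)$ is a well-defined $BD$-definable injection of $h(P^m)$ into $P^l$. Restrict it to $X$.
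\end{proof}

The next two remarks vary the hypotheses.

\begin{remark}\label{rmk-mann}
In \cite[Theorem 1.1]{el-mann}, one assumes in place of (tr)$_D$ that each definable set of $\PD$ is a finite union $\bigcup_i(Y_i\cap R_i)$, with $Y_i$ $\CL$-definable and $R_i$ $\es$-definable in $\PD$. Write the class $X$ in this way, and let $R$ be an atom that meets $X$ in the Boolean algebra generated by the $R_i$. Then $X\cap R=Y\cap R$ for an $\CL$-definable $Y$. Define $G$ and $U$ using $X\cap R$ and $R$ in place of $X$ and $P^n$. The proof of Lemma \ref{key} goes through, with (\ref{part}) now reading $\es\ne U\cap R\sub X$. The proof of Theorem A is unchanged.
\end{remark}

\begin{remark}\label{rmk-sat}
Theorems A and B also hold if $\WM$, rather than $\PD$, is $\omega$-saturated. Indeed, a given $E$ is $\es$-definable in $P_{ind(D_0)}$ for some finite $D_0\sub D$. That structure is $\omega$-saturated, and (tr)$_{D_0}$ holds. Since $D$ is independent over $P$, exchange gives $\dcl(SD)\cap\dcl(PD_0)=\dcl(SD_0)$ for all $S\sub P$. Intersecting the sets in (dcl)$_D$ with $\dcl(PD_0)$ therefore yields (dcl)$_{D_0}$. Now apply Theorem A and Fact \ref{uniform} to $P_{ind(D_0)}$.
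\end{remark}

\section{Proof of Theorem C}\label{sec-examples}

Two of the three tameness conditions are available in the literature.

\begin{fact}\label{known}
Let $\WM$ be as in Theorem C, or any dense pair of o-minimal structures (that is, $P$ is a proper dense elementary substructure of $\CM$). Then \textup{(OP)} holds \textup{(\cite[Section 2]{egh})}, and each definable subset of $P^n$ is the trace of an $\CL$-definable set \textup{(\cite[Theorem 2]{vdd-dense}, \cite[2.16]{dms}, \cite[Theorem 7.2]{dg})}. In particular, \textup{(tr)}$_D$ holds for all $D$.
\end{fact}

We treat (dcl)$_D$ in the two field cases together. Recall that a solution of $a_1x_1+\dots+a_kx_k=1$ is \emph{non-degenerate} if no non-empty subsum on the left vanishes. A multiplicative subgroup $P$ of a real closed field $M$ has the \emph{Mann property} if each such equation with non-zero rational $a_i$ has finitely many non-degenerate solutions in $P^k$. The same then holds for non-zero $a_i\in M$, by \cite[Proposition 5.6]{dg}.

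\begin{prop}\label{fields}
Let $\CM$ be a real closed field, possibly with constants, and let $P$ be a subfield or a multiplicative subgroup with the Mann property. If \textup{(OP)} holds and $D$ is $\dcl$-independent over $P$, then \textup{(dcl)}$_D$ holds.
\end{prop}

\begin{proof}
Let $A,B,C$ be as in (dcl)$_D$. Clearly $\dcl(AD)\sub\dcl(BD)\cap\dcl(CD)$. Conversely, let $\alpha$ lie in this intersection, and put $K=\dcl(D)$. Then $\alpha$ is algebraic over the ring $K[P]$, which is the $K$-linear span of $P$. So $\alpha$ is a root of a non-zero polynomial of the form
$$g_1m_1(t)+\dots+g_km_k(t),\qquad g_i\in P,\quad m_i\in K[t].$$
Choose such an expression with $k$ least. Dividing by $g_1$, assume $g_1=1$. For $s\in P^k$, write $p_s=\sum_i s_im_i$, and let
$$S=\{s\in P^k: s_1=1,\ p_s\ne0,\ p_s(\alpha)=0\}.$$
This set is $\alpha D$-definable and contains $g=(g_1,\dots,g_k)$. We claim that it is finite. This is clear for $k=1$, so let $k>1$.

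Suppose $P$ is a field and $s,s'\in S$ differ in coordinate $i$. The expression $p_{s-s'}$ has fewer than $k$ terms and vanishes at $\alpha$, so it is the zero polynomial. For $\lambda=s_i/(s_i-s'_i)$ we get $p_s=p_{s-\lambda(s-s')}$. The right side has no $i$-th term, contradicting the choice of $k$. Hence $S=\{g\}$.

Suppose $P$ has the Mann property and $s\in S$. No non-empty proper subsum of $\sum_i s_im_i(\alpha)$ vanishes. Otherwise $p_s$ would be the sum of two shorter expressions vanishing at $\alpha$, and one of them would be a non-zero polynomial. So all $m_i(\alpha)\ne0$, and $(s_2,\dots,s_k)$ is a non-degenerate solution of
$$\sum_{i=2}^k-\frac{m_i(\alpha)}{m_1(\alpha)}\,x_i=1.$$
There are finitely many of these, which proves the claim.

Now $S$ is closed, and it is $BD$-definable since $\alpha\in\dcl(BD)$. By (OP), it is a finite $\CL_{BD}$-definable set, so $g\sub\dcl(BD)$. Likewise $g\sub\dcl(CD)$. Thus $g\sub A$, and the root $\alpha$ of $p_g$ lies in $\dcl(AD)$.
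\end{proof}

\begin{proof}[Proof of Theorem C]
In cases (a) and (c), (dcl)$_D$ follows from Fact \ref{known} and Proposition \ref{fields}. In case (b), the set $PD$ is $\dcl$-independent. So, as in any pregeometry,
$$\dcl(BD)\cap\dcl(CD)=\dcl((B\cap C)D)$$
for all $B,C\sub P$. This gives (dcl)$_D$, since $B\cap C\sub A$.

Next, pass to a $(|D|+\aleph_0)^+$-saturated elementary extension of $\WM$. It falls under the same case, and $D$ is still independent over the predicate. By the previous paragraph and Fact \ref{known}, Theorem A applies to it. Both properties of Definition \ref{ei} pass to elementary substructures, and so to $\PD$. For uniformity, use $0$ and $1$ in (a), and two elements of $\Gamma$ in (c).
\end{proof}

\section{Optimality}\label{sec-opt}

We show that the conventions made explicit in the introduction cannot be dropped.

\begin{example}[Two constants]\label{ex-const}
Let $P$ be dense and $\dcl$-independent, with $\WM$ $\omega$-saturated, and let $D=\es$. The assumptions of Theorem A hold, by Section \ref{sec-examples}. By (OP), a $\es$-definable element of $P$ would lie in $\dcl(\es)$, so there is none. Hence no $P^l$ contains two $\es$-definable points. It follows that the partition of $P$ into positive and negative elements is not given by the fibers of a $\es$-definable map into any $P^l$. Similarly, $\{0,1\}$ is $P$-bound over $\es$, but has no $\es$-definable injection into any $P^l$.
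\end{example}

\begin{example}[Saturation]\label{ex-sat}
Let $\CM$ be the real field expanded by the restriction of $\exp$ to $[-1,1]$. It is o-minimal and polynomially bounded (\cite{vdd-an}). Let $P=\dcl(\es)$, take $d\in\R\sm P$, and put $D=\{d\}$. Then $\WM$ is a dense pair, so (OP) holds. Fact \ref{known}, applied to the dense pair $\la\dcl(d),P\ra$, gives (ind)$_D$. Condition (dcl)$_D$ is trivial, and $0,1$ are $\es$-definable in $\PD$. We show that uniform elimination nevertheless fails.

For $u<d$, let $w(u)=1/(d-u)$. On the set of $(u,x,y)\in P^3$ with $u<d$ and $w(u)<x<w(u)+1$, put
$$(u,x,y)\,E\,(u',x',y')\quad\Longleftrightarrow\quad u'=u\ \text{ and }\ y'=e^{x'-x}y.$$
Let the rest of $P^3$ be one more class. Since $|x'-x|<1$ above, $E$ is $\es$-definable in $\PD$. Suppose its classes are the non-empty fibers of a map $f:P^3\to P^l$ that is $\es$-definable in $\PD$. In every elementary extension of $\WM$, (\ref{dagger}) and exchange give $f(z)\sub\dcl(zd)\cap P=\dcl(z)$. By compactness, there are $\CL_\es$-definable maps $g_1,\dots,g_k:\R^3\to\R^l$ with $f(z)\in\{g_1(z),\dots,g_k(z)\}$ for all $z\in P^3$.

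For an integer $r\ge1$, let $\Omega_r=\{(x,y)\in\R^2:x>r,\ y>x^r\}$. By cell decomposition and polynomial boundedness, each $\CL$-definable subset of $\R^2$ contains some $\Omega_r$ or is disjoint from some $\Omega_r$. Let $T=\{j/(2k):1\le j\le k\}$. We claim that for $u=d$ and large $r$, each $i$ satisfies one of the following:
\begin{itemize}
\item[(i)] $g_i(u,-,-)$ is constant on $\Omega_r$;
\item[(ii)] $g_i(u,x,y)\ne g_i(u,x+t,e^ty)$ for all $(x,y)\in\Omega_r$ and $t\in T$.
\end{itemize}
Indeed, if (ii) fails for all $r$, then for some $t\in T$ equality holds throughout some $\Omega_r$. For $x>r$ and $y$ large, the points $(x+nt,e^{nt}y)$, $n\ge0$, all lie in $\Omega_r$, and hence in one fiber of $g_i(d,-,-)$. That fiber meets every $\Omega_s$, so it contains one of them. This proves the claim.

Fix such an $r$. The claim is an $\CL_\es$-definable condition on $u$, and $d\notin\dcl(\es)$, so it holds for all $u$ near $d$. Choose such a $u\in P$ with $u<d$ and $w(u)>r$, and then $x\in P$ with $w(u)<x<w(u)+\frac12$. Let $y\in P$ with $y>(x+1)^r$. The $k+1$ points $(u,x+t,e^ty)$, for $t\in T\cup\{0\}$, are $E$-equivalent and lie in $\{u\}\times\Omega_r$. At two of them, $f$ agrees with the same $g_i$. So (ii) fails for this $i$, and $f(u,x,y)$ is the constant in (i). As $y$ varies, $f$ thus takes at most $k$ values on infinitely many pairwise inequivalent points, a contradiction.
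\end{example}

\begin{example}[The language in Theorem C(c)]\label{ex-mann}
Let $\CM$ be the real field with no extra constants. Take positive reals with $b_1+b_2=c_1+c_2=s$ and $b_1,b_2,c_1$ algebraically independent. The group $P=b_1^\Q b_2^\Q c_1^\Q c_2^\Q$ is dense and divisible. It has finite rank, and hence the Mann property (\cite{ess}). Let $B=\{b_1,b_2\}$ and $C=\{c_1,c_2\}$. For $i,j\in\Q$, the number $c_1^i(s-c_1)^j$ is algebraic over $\Q(B)$ only if $i=j=0$, and the same holds with the roles of $B$ and $C$ exchanged. So $\dcl(B)\cap\dcl(C)\cap P=\{1\}$. But $\dcl(B)\cap\dcl(C)$ contains the transcendental number $s$, so (dcl)$_\es$ fails.
\end{example}

\end{document}
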